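# A short proof of generic smoothness for moduli of high rank sheaves over surfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The aim of this note is to give a short proof of the main theorem of Gieseker and Li [GL] on moduli of sheaves of arbitrary rank over a complex surface. We will deduce it from two estimates on the cohomology of a single sheaf.

Let $X$ be a smooth projective surface, $H$ an ample line bundle and $I$ a line bundle on $X$. Let $\mathfrak M=\mathfrak M^{r,d}_X(I,H)$ be the moduli scheme of $H$-semistable torsion free sheaves $E$ of rank $r$ with $\det E=I$ and $c_2(E)=d$. Its expected dimension is
$$\eta=\eta(r,d,I)=2rd-(r-1)I^2-(r^2-1)\chi(\mathcal O_X).$$
For a divisor $D$, let $W(D)\subset\mathfrak M$ be the set of points represented by some $E$ with $\operatorname{Hom}(E,E(D))^0\ne0$. The superscript $0$ denotes the traceless part. In rank two, the dimension of this set was estimated by Donaldson [Do], and later by Friedman and by Zuo [Zu]. In arbitrary rank the result is the following.

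**Theorem 0.1** ([GL, Theorem 0.1]). *Let $r\ge2$. For every divisor $D$ and every constant $C_1$ there is an $N$ such that, for all $d\ge N$,*
$$\dim W(D)\le\eta(r,d,I)-C_1 .$$

Its principal consequence is generic smoothness, which we also prove.

**Theorem 0.2** ([GL, Theorems 0.2 and 0.3(1)]). *Let $r\ge 2$ and let $C_1$ be a constant. For all large $d$, the scheme $\mathfrak M$ has pure dimension $\eta(r,d,I)$ and its singular locus has codimension at least $C_1$. Moreover $\mathfrak M$ is normal, and it is a local complete intersection at stable points.*

Gieseker and Li prove Theorem 0.1 first for ruled surfaces. They transfer it to $X$ by degenerating the moduli scheme and computing with Donaldson's line bundle. O'Grady [OG] found a second proof, which is presented in [HL, Chapter 9] and was extended to positive characteristic by Langer [La]. He shows that every closed subvariety of $\mathfrak M$ of small codimension contains sheaves that are not locally free, and then descends on $d$ by taking double duals. This uses the positivity of determinant line bundles, dimension estimates for sheaves that are close to being unstable, and the dimension of Quot schemes of points. None of these tools is needed here. On the other hand, O'Grady obtains a codimension growing linearly in $d$. That is more than Theorem 0.1 asserts, and we do not recover it.

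To explain our argument, write $E(k)=E\otimes H^{\otimes k}$. Call a subspace $T\subset\operatorname{Ext}^1(E,E)$ *admissible* if it has the following two properties.

* **(A)** For every exact sequence $0\to F\to E\to Q\to0$, the natural map $\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(F,Q)$ vanishes on $T$.
* **(B)** For every integer $k$, every $u\in\operatorname{Hom}(E,E(k))$ and every $\xi\in T$, we have $u\xi=\xi u$ in $\operatorname{Ext}^1(E,E(k))$.

At a very general point of any family of sheaves, the image of the Kodaira–Spencer map is admissible (Lemma 3.1). This reduces Theorem 0.1 to the following statement.

**Theorem 0.3.** *Let $r\ge2$. For every divisor $D$ and integer $c\ge0$ there is an $N$ with the following property. Let $E$ be a $\mu$-semistable torsion free sheaf of rank $r$ and determinant $I$. If $\operatorname{Hom}(E,E(D))^0\ne0$ and $\operatorname{Ext}^1(E,E)$ has an admissible subspace of codimension at most $c$, then $c_2(E)<N$.*

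We prove it by studying multiplication by a section $\delta$ of $\mathcal O_X(n)$,
$$\delta:\operatorname{Ext}^1(E,E)\longrightarrow\operatorname{Ext}^1(E,E(n)).$$
In §1 we use (A) to show that this map has small kernel for *every* nonzero $\delta$ of small degree. In §2 we use (B) and the traceless homomorphism to find *one* nonzero $\delta$ of small degree for which it has small rank. Hence $\operatorname{Ext}^1(E,E)$ is small, and so is $c_2(E)$. The three theorems are deduced in §3.

Several ingredients have earlier sources. Bounding the tangent space of $W(D)$ through the relation $u\xi=\xi u$ is Donaldson's approach in rank two. Property (A) is a form of the familiar principle that quotients of a generic sheaf deform with it, as used for Harder–Narasimhan filtrations in [DL]. Elementary modifications along curves occur in both [GL] and [OG]. The first step of §2 adapts the decreasing sequence argument in Mumford's regularity bound [Mu, Lecture 14]. What appears to be new is the construction of $\delta$ as the determinant of a commutator, and the comparison of its rank with its kernel.

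### Conventions and preliminaries

We work over $\mathbb C$, and points are closed points. We put $K=K_X$ and write $\hom$ and $\operatorname{ext}^i$ for dimensions. Replacing $H$ by a multiple changes neither notion of semistability and preserves (B). So we assume that $H$, $H+K$ and $H-K$ are very ample and that $H-D$ has a nonzero section. For torsion free $E$ we then have inclusions
$$E\otimes K\subset E(1),\qquad \operatorname{Hom}(E,E(D))^0\subset\operatorname{Hom}(E,E(1))^0 .$$
We put $h=H^2$, so that $K\cdot H<h$.

A quantity is *bounded* if it has an upper bound depending only on $X,H,I,r$ and $c$. Any further dependence will be stated. In particular, bounds never depend on $E$ or $d$.

Besides Riemann–Roch, Serre duality and the Hodge index theorem, the proof of Theorem 0.3 uses two standard results.

* *The Grauert–Mülich theorem* [HL, Theorem 3.1.2]. If $E$ is torsion free and $\mu$-semistable and $\Sigma\in|H|$ is general, then consecutive Harder–Narasimhan slopes of $E_{|\Sigma}$ differ by at most $h$.
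* *The Castelnuovo–Mumford lemma* [Mu, Lecture 14]. If $G$ is coherent and $H^i(G(q-i))=0$ for all $i>0$, then $G(q)$ is globally generated.

Until the end of §2, $E$ is a $\mu$-semistable torsion free sheaf of rank $r\ge2$ with $\det E=I$ and $c_2(E)=d$. It is locally free outside a finite set. Put
$$A_k=\operatorname{Hom}(E,E(k)),\qquad M_k=\operatorname{Ext}^1(E,E(k)).$$
Composition makes $\bigoplus M_k$ a bimodule over the ring $\bigoplus A_k$. A section of $\mathcal O_X(k)$ acts in the same way from the left and from the right.

Let $\Sigma\in|H|$ be a general curve, with equation $\sigma$. It is smooth and connected, and $E$ is locally free near it. Put $V=\mathcal End(E_{|\Sigma})$. Applying $\operatorname{Hom}(E,\cdot)$ to $0\to E(k-1)\to E(k)\to E(k)_{|\Sigma}\to0$ gives the exact sequence
$$0\to A_{k-1}\xrightarrow{\sigma}A_k\to H^0(V(k))\xrightarrow{\partial}M_{k-1}\xrightarrow{\sigma}M_k\to H^1(V(k)).\tag{0.1}$$

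**Lemma 0.4.**

1. *The numbers $\dim A_k$ and $h^1(V(k))$ are bounded in terms of $X,H,r$ and $k$.*
2. *For $k\ge r+2$, the bundle $V(k)$ is globally generated and $H^1(V(k))=0$.*
3. *There is an integer $b$, depending only on $X,H,r$, such that $|\dim M_0-\eta(r,d,I)|\le b$.*

*Proof.* By Grauert–Mülich, the extreme slopes of $E_{|\Sigma}$ differ by at most $(r-1)h$. Thus $H^0(V\otimes L)=0$ for every line bundle $L$ on $\Sigma$ of degree less than $-(r-1)h$. Twisting by a point raises $h^0$ by at most $r^2$, so in general $h^0(V\otimes L)$ is bounded in terms of $\deg L$. Since $V$ is self-dual, Serre duality gives the same for $h^1(V\otimes L)$. Semistability gives $A_{-1}=0$, and (1) now follows from (0.1).

We have $\deg\omega_\Sigma=h+K\cdot H\le 2h-1$. For $k\ge r+2$ and $x\in\Sigma$, the line bundle $\omega_\Sigma(-k)\otimes\mathcal O_\Sigma(x)$ therefore has degree at most $-rh$. Hence $H^1(V(k)\otimes\mathcal O_\Sigma(-x))=0$, which proves (2).

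Finally, Riemann–Roch and Serre duality give
$$\dim M_0=\eta-\chi(\mathcal O_X)+\dim A_0+\hom(E,E\otimes K).$$
The last term is at most $\dim A_1$, so (3) follows from (1). ∎

## 1. Restriction to an arbitrary curve

In this section we bound the kernel of multiplication by a section.

**Theorem 1.1.** *Suppose $M_0$ has a subspace $T$ of codimension at most $c$ satisfying* (A). *Let $n\ge1$ and let $\delta\in H^0(\mathcal O_X(n))$ be nonzero. Then the dimension of the kernel of $\delta:M_0\to M_n$ is bounded in terms of $n$, independently of $\delta$.*

The kernel is controlled by the restriction of $E$ to the curve $\delta=0$, which may be reducible or non-reduced. If that restriction had a very negative quotient $Q$, then $\operatorname{Ext}^1(F,Q)$ would be large, where $F=\ker(E\to Q)$. The following lemma prevents this.

**Lemma 1.2.** *With $T$ as in Theorem 1.1, every exact sequence $0\to F\to E\to Q\to0$ satisfies*
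$$-\chi(F,Q)\le c+\hom(F,E\otimes K)+\hom(Q,Q\otimes K).$$

*Proof.* By (A), the composite
$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(E,Q)\to\operatorname{Ext}^1(F,Q)$$
has rank at most $c$. The cokernels of the two arrows embed in $\operatorname{Ext}^2(E,F)$ and $\operatorname{Ext}^2(Q,Q)$ respectively. Therefore
$$-\chi(F,Q)\le\operatorname{ext}^1(F,Q)\le c+\operatorname{ext}^2(E,F)+\operatorname{ext}^2(Q,Q).$$
Now apply Serre duality. ∎

*Proof of Theorem 1.1.* In this proof, bounds may depend on $n$. Let $\Gamma$ be the zero scheme of $\delta$. Put $G=E_{|\Gamma}$, and let $\omega=K(n)_{|\Gamma}$ be the dualizing sheaf of $\Gamma$. The function
$$\chi(G(j))=\chi(E(j))-\chi(E(j-n))$$
is a polynomial of degree one in $j$ with leading coefficient $rnh$. It depends on neither $d$ nor $\delta$. It is negative for $j\ll0$, so by Serre vanishing there is a largest integer $k$ with $H^1(G(k))\ne0$.

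We claim that $k$ is bounded. We may assume $k\ge0$. Duality on $\Gamma$ gives
$$\operatorname{Hom}(E,\omega(-j))=\operatorname{Hom}(G,\omega(-j))=H^1(G(j))^\vee .$$
Hence there is a nonzero homomorphism $E\to\omega(-k)$, whereas
$$\operatorname{Hom}(E,\omega(-k-1))=0.\tag{1.1}$$
Let $F$ be the kernel of this homomorphism and $Q$ its image. We estimate both sides of the inequality in Lemma 1.2.

The sheaf $F$ contains $\delta\cdot E(-n)$ with torsion quotient, and $E$ is torsion free. So
$$\hom(F,E\otimes K)\le\hom(E(-n),E(1))=\dim A_{n+1}.$$
Next choose $Y\in|H+K|$ having no component in common with $\Gamma$ and avoiding the points where $E$ is not locally free. Apply $\operatorname{Hom}(E,\cdot)$ to
$$0\to\omega(-k-1)\to\omega(-k)\otimes K\to\mathcal O_{\Gamma\cap Y}\to0 .$$
By (1.1) we obtain
$$\hom(Q,Q\otimes K)\le\hom(E,\omega(-k)\otimes K)\le r\,(\Gamma\cdot Y)\le 2rnh.$$
Lemmas 1.2 and 0.4 now show that $-\chi(F,Q)$ is bounded.

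On the other hand, $Q(k)$ is a nonzero subsheaf of the line bundle $\omega$ on $\Gamma$. Thus $c_1(Q)$ is represented by a divisor $B$ with $0<B\le\Gamma$, and
$$\chi(Q)=\chi(Q(k))-k\,(B\cdot H)\le h^0(\omega)-k .$$
Since $F$ has rank $r$ and $c_1(F)=I-B$, Riemann–Roch gives
$$-\chi(F,Q)=-r\chi(Q)+(I-B)\cdot B\ \ge\ rk-r\,h^0(\omega)+I\cdot B-B^2.\tag{1.2}$$
Here $h^0(\omega)\le h^0(K(n))+h^1(K)$. Since $0<B\cdot H\le nh$, the Hodge index theorem gives $B^2\le n^2h$. If $a\ge0$ is fixed with $I+aH$ ample, then $I\cdot B\ge-anh$. So (1.2) bounds $k$, as claimed.

We can therefore fix an integer $q\ge k+2$ depending only on $X,H,I,r,c,n$. Then $H^1(G(j))=0$ for all $j\ge q-1$. As $G$ is supported on a curve, the Castelnuovo–Mumford lemma shows that $G$ is a quotient of $\mathcal O_X(-q)^{\oplus\chi(G(q))}$. Consequently
$$\hom(E,G(n))=\hom(G,G(n))\le\chi(G(q))\cdot\chi(G(q+n)),$$
which is bounded. By the exact sequence $0\to E\xrightarrow{\delta}E(n)\to G(n)\to0$, the kernel of $\delta:M_0\to M_n$ is a quotient of $\operatorname{Hom}(E,G(n))$. ∎

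## 2. Commutators of twisted endomorphisms

In this section we construct a section that annihilates most of $M_0$.

**Theorem 2.1.** *Suppose $M_0$ has a subspace $T$ of codimension at most $c$ satisfying* (B), *and suppose $A_1$ contains a nonzero traceless element $\varphi$. Then there are a bounded integer $n\ge1$ and a nonzero $\delta\in H^0(\mathcal O_X(n))$ such that $\delta:M_0\to M_n$ has bounded rank.*

We first show that certain commutators formed on $\Sigma$ extend to $X$. Starting from $\varphi$, this produces two twisted endomorphisms of bounded degree whose commutator is generically invertible. Its determinant will be $\delta$.

*Proof.* Since $\Sigma$ is general, there is a point $x\in\Sigma$ with $\varphi(x)\ne0$.

*Step 1: extending commutators.* For $j\ge0$ put $T_j=\sigma^jT\subset M_j$ and $c_j=\dim M_j/T_j$. By (B),
$$u\xi=\xi u\qquad\text{for all } \xi\in T_j,\ u\in A_k,\ k\in\mathbb Z.\tag{2.1}$$
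The sequence (0.1) gives $c_j\le c_{j-1}+h^1(V(j))$. By Lemma 0.4, every $c_j$ is therefore at most the bounded number
$$c'=c+\sum_{i=1}^{r+1}h^1(V(i)).$$
For $j\ge r+2$ the map
$$\sigma:M_{j-1}/T_{j-1}\longrightarrow M_j/T_j$$
is surjective. The dimension can drop at most $c'$ times. So this map is bijective for some $j=m$ with $r+2\le m\le r+2+c'$. For this $m$, the kernel of $\sigma:M_{m-1}\to M_m$ lies in $T_{m-1}$. In other words,
$$\partial H^0(V(m))\subset T_{m-1}.\tag{2.2}$$

Let $u\in A_k$ and $\psi\in H^0(V(m))$. By naturality, the connecting maps $\partial$ in (0.1) commute with composition by $u$ on either side. Hence (2.1) and (2.2) give
$$\partial(u_{|\Sigma}\,\psi-\psi\,u_{|\Sigma})=u\,(\partial\psi)-(\partial\psi)\,u=0 .$$
By (0.1), it follows that
$$[u_{|\Sigma},\psi]\ \text{ is the restriction of an element of } A_{k+m}.\tag{2.3}$$

*Step 2: generating all traceless matrices at $x$.* Choose a basis of the fiber of $E$ at $x$, and trivialize $\mathcal O_X(1)$ at $x$ by a global section $t$ with $t(x)\ne0$. Values at $x$ then become $r\times r$ matrices. For $i\ge0$ let
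$$\mathfrak a_i=\mathfrak{sl}_r\cap\{u(x)\mid u\in A_{1+im}\}.$$
The space $\mathfrak a_0$ contains $\varphi(x)\neq0$. Multiplication by $t^m$ shows that $\mathfrak a_i\subset\mathfrak a_{i+1}$. Since $V(m)$ is globally generated, (2.3) shows that $[\mathfrak a_i,\mathfrak{gl}_r]\subset\mathfrak a_{i+1}$.

If $\mathfrak a_i=\mathfrak a_{i+1}$, then $\mathfrak a_i$ is a nonzero ideal of the simple Lie algebra $\mathfrak{sl}_r$, and so equals $\mathfrak{sl}_r$. The chain thus increases strictly until it reaches $\mathfrak{sl}_r$. In particular, for the bounded integer $k=1+r^2m$, every traceless matrix is the value at $x$ of an element of $A_k$.

*Step 3: the section $\delta$.* Let $\zeta$ be a primitive $r$-th root of unity. Choose $\alpha,\beta\in A_k$ whose values at $x$ are the traceless matrices
$$\alpha(x)e_i=\zeta^ie_i,\qquad \beta(x)e_i=e_{i+1}\qquad(i\in\mathbb Z/r).$$
Put $\theta=\alpha\beta-\beta\alpha\in A_{2k}$. Then $\theta(x)=(\zeta-1)\beta(x)\alpha(x)$ is invertible.

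The coefficients of the characteristic polynomial of $\theta$ are sections of line bundles defined outside a finite set, so they extend to $X$. In particular $\delta=\det\theta$ is a nonzero section of $\mathcal O_X(n)$, where $n=2kr$ is bounded. The Cayley–Hamilton identity holds on $E$ because $E$ is torsion free. It gives
$$\delta\cdot\mathrm{id}_E=\theta'\theta\qquad\text{for some }\theta'\in A_{n-2k}.\tag{2.4}$$

Now let $T'=\{\xi\in T\mid\beta\xi\in T_k\}$. Its codimension in $M_0$ is at most $c+c'$. For $\xi\in T'$, apply (2.1) first to $\beta\xi$ and then to $\xi$:
$$\alpha(\beta\xi)=(\beta\xi)\alpha=\beta(\xi\alpha)=\beta(\alpha\xi).$$
Thus $\theta\xi=0$, and $\delta\xi=0$ by (2.4). The rank of $\delta:M_0\to M_n$ is therefore at most $c+c'$. ∎

## 3. Main theorems

We now combine the two estimates and pass from single sheaves to families.

*Proof of Theorem 0.3.* By our choice of $H$, the space $A_1$ contains a nonzero traceless element. Take $n$ and $\delta$ from Theorem 2.1, so that $\delta:M_0\to M_n$ has bounded rank. Since $n$ is bounded, Theorem 1.1 shows that its kernel has bounded dimension. Thus $\dim M_0$ is bounded. By Lemma 0.4(3), so is $\eta(r,d,I)$, and hence so is $d$. ∎

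Admissible subspaces are supplied by the next lemma. As usual, *very general* means outside a countable union of proper closed subsets.

**Lemma 3.1.** *Let $S$ be a smooth irreducible variety and $\mathcal E$ a coherent sheaf on $X\times S$, flat over $S$. For very general $s\in S$, the image of the Kodaira–Spencer map $\kappa_s:T_sS\to\operatorname{Ext}^1(\mathcal E_s,\mathcal E_s)$ is admissible.*

*Proof.* Consider the relative Quot scheme of $\mathcal E$ over $S$, with all Hilbert polynomials allowed. As a set it is a countable union of smooth irreducible locally closed subvarieties $Y_i$. By generic smoothness of morphisms in characteristic zero [Ha, III.10.7], each $Y_i\to S$ is smooth, possibly with empty fibers, over a dense open set $S_i\subset S$.

Let $s\in\bigcap S_i$, put $E=\mathcal E_s$, and let $\xi=\kappa_s(v)$ with $v\in T_sS$. An exact sequence
$$0\to F\xrightarrow{\ \iota\ }E\xrightarrow{\ p\ }Q\to0$$
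is a point of some $Y_i$ over $s$, and $v$ lifts to a tangent vector at that point. So the sequence extends to an exact sequence of flat first order deformations whose middle term has class $\xi$. If $\xi_F$ is the class of the deformation of $F$, then $\xi\iota=\iota\xi_F$. Hence $p\,\xi\,\iota=0$, which is (A).

Now apply the same argument to the countably many families $\mathcal E\oplus\mathcal E(k)$. Their Kodaira–Spencer classes are $\operatorname{diag}(\xi,\xi)$. For $u\in\operatorname{Hom}(E,E(k))$, property (A) for the sequence
$$0\to E\xrightarrow{(1,u)}E\oplus E(k)\xrightarrow{(-u,1)}E(k)\to0$$
reads $\xi u-u\xi=0$. This is (B). ∎

Recall the construction of $\mathfrak M$ [HL, §4.3]. For given $d$, take $l\gg0$ and let $\rho=\chi(E(l))$. Let $U$ be the subscheme of the Quot scheme consisting of the quotients $\mathcal O_X(-l)^{\oplus\rho}\to E$ such that $E$ is semistable with the given rank, determinant and $c_2$, and $\mathbb C^\rho\to H^0(E(l))$ is bijective. Every such $E$ occurs. The classifying morphism $\pi:U\to\mathfrak M$ is a good quotient, and it is a principal $PGL(\rho)$-bundle over the stable locus.

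Let $U(D)\subset U$ be the set where $\operatorname{Hom}(E,E(D))^0\neq0$, that is, where $\hom(E,E(D))>h^0(\mathcal O_X(D))$. It is closed by semicontinuity, and $W(D)=\pi(U(D))$.

*Proof of Theorem 0.1.* We may assume that $C_1$ is a nonnegative integer. Take $N$ from Theorem 0.3 with $c=C_1+b$, and let $d\ge N$. Write $U(D)$ as a finite union of smooth irreducible locally closed subvarieties, and let $S$ be one of them.

At a very general $s\in S$, the image of $\kappa_s$ is admissible. By Theorem 0.3 its codimension exceeds $C_1+b$. Lemma 0.4(3) then gives
$$\operatorname{rank}\kappa_s\le\eta-C_1.\tag{3.1}$$
If $\kappa_s(v)=0$, the first order deformation along $v$ is trivial. Its classifying map is then constant, so $d\pi(v)=0$. At a general point of $S$ the rank of $d(\pi_{|S})$ equals $\dim\pi(S)$. Therefore
$$\dim\pi(S)\le\operatorname{rank}\kappa_s\le\eta-C_1.$$
The finitely many sets $\pi(S)$ cover $W(D)$, and the theorem follows. ∎

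It remains to derive Theorem 0.2. For this we use two further standard facts.

* *Local structure of $U$* [HL, §4.5]. At a point $u\in U$ with sheaf $E$, the Kodaira–Spencer map has image $\operatorname{Ext}^1(E,E)^0$ and kernel of dimension $\rho^2-\hom(E,E)$. Thus $\dim T_uU=\eta+\rho^2-1+e$, where $e=\operatorname{ext}^2(E,E)^0=\hom(E,E\otimes K)^0$. The completed local ring of $U$ at $u$ is defined by at most $e$ equations in $\dim T_uU$ variables.
* *Bogomolov's inequality* [HL, Theorem 3.4.1]. A $\mu$-semistable torsion free sheaf $F$ of rank $r_F$ satisfies $\Delta(F):=2r_Fc_2(F)-(r_F-1)c_1(F)^2\ge0$.

*Proof of Theorem 0.2.* Assume $C_1\ge2$. Every component of $U$ has dimension at least $\eta+\rho^2-1$, and $U\setminus U(K)$ is smooth of exactly this dimension. The kernel of the Kodaira–Spencer map has dimension at most $\rho^2-1$, so (3.1) with $D=K$ gives
$$\dim U(K)\le\eta+\rho^2-1-C_1$$
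for large $d$. Hence $U$ has pure dimension $\eta+\rho^2-1$, is a local complete intersection, and is regular in codimension one. By Serre's criterion $U$ is normal, and so is its good quotient $\mathfrak M$. The stable locus of $\mathfrak M$ is a local complete intersection of pure dimension $\eta$, smooth outside $W(K)$.

Next we show that the stable locus is dense. Let $E$ correspond to a very general point of a component of $U$. By Lemma 3.1, the subspace $\operatorname{Ext}^1(E,E)^0$ is admissible, and its codimension is $c=h^1(\mathcal O_X)$. Suppose $E$ is not $\mu$-stable. Then there is an exact sequence $0\to F\to E\to Q\to0$ with $F$ and $Q$ nonzero, torsion free and $\mu$-semistable of the same slope. Put $E'=F\oplus Q$. Lemma 1.2 gives
$$-\chi(F,Q)\le c+\hom(E',E'\otimes K),$$
which is bounded by Lemma 0.4(1) applied to $E'$.

With $\nu=c_1(Q)/r_Q-c_1(F)/r_F$, Riemann–Roch and the additivity of the Chern character give
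$$-\frac{\chi(F,Q)}{r_Fr_Q}=\frac{\Delta(F)}{2r_F^2}+\frac{\Delta(Q)}{2r_Q^2}-\frac{\nu^2}{2}+\frac{\nu\cdot K}{2}-\chi(\mathcal O_X),$$
$$\frac{\Delta(E)}{r}=\frac{\Delta(F)}{r_F}+\frac{\Delta(Q)}{r_Q}-\frac{r_Fr_Q}{r}\,\nu^2 .$$
Since $\nu\cdot H=0$, the Hodge index theorem shows that $-\nu^2\ge0$ and that $|\nu\cdot K|$ is at most a fixed multiple of $\sqrt{-\nu^2}$. Together with Bogomolov's inequality, the first formula therefore bounds $\Delta(F)$, $\Delta(Q)$ and $-\nu^2$. The second then bounds $d$. So for large $d$ the sheaf $E$ is $\mu$-stable. The stable locus is thus dense in $U$ and in $\mathfrak M$, and $\mathfrak M$ has pure dimension $\eta$.

Finally, a strictly semistable point of $\mathfrak M$ is represented by a decomposable sheaf, so it lies in $W(0)$. Hence $\operatorname{Sing}(\mathfrak M)\subset W(0)\cup W(K)$. By Theorem 0.1, this set has codimension at least $C_1$ for large $d$. ∎
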